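\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\far}{\mathrm{far}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
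\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A Converse to the Energy-Casimir Theorem]{A Converse to the
Energy-Casimir Theorem for Cubic and Quintic Nonlinear Schr\"odinger Systems
on $\tor^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine which translation invariant states $F(-i\nabla)$
of the defocusing cubic and quintic nonlinear Schr\"odinger systems are
Lyapunov stable on large rational 3-tori. They are exactly those for which $F$
is radially nonincreasing about some point, which is the energy-Casimir
condition. For every other continuous, rapidly decreasing $F$, arbitrarily
small smooth perturbations change the momenta of a fixed fraction of the
particles, uniformly in the size of the torus and in the strength and sign of
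the interaction. This includes spectrally stable states. For radial $F$, the
result also holds on irrational tori. Finally, we give an instability
criterion on tori of any size, which applies to every anisotropic Gaussian on
every rational torus.
\end{abstract}

\maketitle

\section{Introduction}

This work concerns the stability of stationary states of nonlinear
Schr\"odinger systems (NLSS) on flat three-dimensional tori. It connects three
subjects: the energy-Casimir method, the theory of negative energy modes in
kinetic equations, and the resonant dynamics of periodic Schr\"odinger
equations.

We consider a nonnegative trace class operator $\g$ on $L^2(\tor^3)$, with
density $\rho(t,x)=\g(t,x,x)$, evolving by
\begin{equation}\label{LvN}
i\partial_t\g=[-\Delta+\sigma\rho^\alpha,\g].
\end{equation}
Here $\alpha=1$ (cubic) or $\alpha=2$ (quintic), and $\sigma=1$ (defocusing)
or $\sigma=-1$ (focusing). This is a mean-field model for a gas with contact
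interactions. If the functions $u_j$, orthogonal or not, solve
\begin{equation}\label{NLSS}
i\partial_tu_j=-\Delta u_j+\sigma\rho^\alpha u_j,\qquad \rho=\sum_j|u_j|^2,
\end{equation}
then $\g=\sum_j|u_j\ra\la u_j|$ solves \eqref{LvN}. Each rapidly decreasing
momentum profile $F\geq0$ gives a stationary state $\g_F=F(-i\nabla)$.

Chen and Urban \cite{CU} developed the Cauchy theory of \eqref{LvN} in the
energy space. Following Markowich, Rein, and Wolansky \cite{MRW}, they used
energy-Casimir functionals to construct stationary states of the defocusing
systems, and proved that the densities of these states are nonlinearly stable.
The potential of such a state is the unique maximizer of a translation
invariant functional, so it is constant. The states of \cite{CU} are therefore
of the form $\g_F$ with $F$ radial and decreasing. This leaves open whether
monotonicity is a limitation of the method or a true requirement for
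stability.

We prove that it is a true requirement. Suppose that $F$ is not radially
nonincreasing about any point. Then there is $c_0>0$ such that on each
sufficiently large dilate of a given rational torus, there are smooth
solutions $\g^j$ and times $t_j$ with
\begin{equation*}
\g^j(0)\to\g_F\ \text{ in every Sobolev norm},\qquad
\Tr|\g^j(t_j)-\g_F|\geq c_0\Tr\g_F
\end{equation*}
(see Theorem \ref{MainThm} for the precise statement). The constant $c_0$ does
not depend on the size of the torus, and it is unchanged when $F$ is
multiplied by a positive number. No linear instability is assumed, and for
small multiples of $F$ on a cubic torus there is none.

The question has a long history in plasma physics. Monotonicity as a
sufficient condition for stability goes back to Gardner \cite{Gar}, see also
\cite{HMRW}, and its quantum form is the passivity of Pusz and Woronowicz
\cite{PW}. Morrison \cite{Mor} and Morrison and Pfirsch \cite{MP} found that
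Vlasov equilibria outside this class are linearly unstable or carry modes of
negative energy. They argued that such modes should generically lead to
nonlinear instability. Our theorem confirms this expectation for \eqref{LvN},
with no genericity assumption.

The rigorous instability theorems for kinetic and multiphase equations that we
know of start from a growing mode; see Guo and Strauss \cite{GS}, and Baradat,
Ertzbischoff, and Han-Kwan \cite{BEH}. On $\R^d$, linear stability conditions
give asymptotic stability for Hartree equations under localized perturbations,
as shown by Lewin and Sabin \cite{LS} and by Collot and de Suzzoni \cite{CdS}.
On the circle, Athanassoulis \cite{Ath} controlled perturbations of
Penrose-stable states of the cubic system for polynomially long times. For the
scalar equation on $\tor^2$, Colliander, Keel, Staffilani, Takaoka, and Tao
\cite{CKSTT} and X.~Chen \cite{XC} used resonant rectangles to produce growth
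of $H^s$ norms with $s>1$. Rectangles also appear below, but our instability
occurs in the trace norm, where thermal states are stable.

Our proof uses the fact that \eqref{LvN} has many time periodic solutions with
exactly constant density, in which the interference patterns of different
orbitals cancel. We add two orbitals of very high frequency and very small
mass. They perturb the dispersion relation of the others, which causes a slow
drift along this family. The drift obeys the equations of the classical Gaudin
magnet \cite{Gau}. Its solitons are known in related spin models from work of
Yuzbashyan \cite{Yuz} and of Babelon and Dou\c{c}ot \cite{BD}, and we obtain
them by the dressing method of Zakharov and Shabat \cite{ZS}. The main
analytic task is to follow the drift with an exact solution, at large density
and for very long times, without a stability estimate in the transverse
directions. We do this by inverting the fast part of the equation in a complex
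domain of slow time. For ordinary differential equations this is a classical
device, see \cite{Was,CRSS}.

The paper is organized as follows. Sections \ref{sec-prelim} and
\ref{sec-results} contain the definitions and the main theorems, and Section
\ref{sec-stab} treats the stable states. In Section \ref{sec-slow}, we
introduce the slow system and construct its unstable orbits. In Sections
\ref{sec-lin} and \ref{sec-shadow}, we show that solutions of the NLSS follow
these orbits. In Sections \ref{sec-lower} and \ref{sec-proof}, we deduce a
lower bound for the size of the instability and prove the main theorems.

\section{Preliminaries}\label{sec-prelim}

Let $\tor^3=\R^3/(L_1\Z\times L_2\Z\times L_3\Z)$, with dual lattice
$\Lambda=\prod_j(2\pi/L_j)\Z$. We call $\tor^3$ \emph{rational} if all ratios
$L_i^2/L_j^2$ are rational; this includes the rational tori of \cite{CU}. On a
rational torus, the Gram-Schmidt process shows that the orthonormal bases of
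$\R^3$ whose vectors are parallel to elements of $\Lambda$ are dense among all
orthonormal bases. The dilate $L\tor^3$ has dual lattice $L^{-1}\Lambda$.

We use the following conventions.
\begin{enumerate}[label=\textbullet]
\item $\|\g\|_s:=\Tr|\la\nabla\ra^s\g\la\nabla\ra^s|$. The energy space
corresponds to $s=1$.
\item A function is \emph{rapidly decreasing} if it is
$O(\la\xi\ra^{-m})$ for every $m$. For rapidly decreasing
$n:\Lambda\to[0,\infty)$, we write $\g_n=n(-i\nabla)$.
\item The \emph{momentum distribution} of $\g$ is
$n_\g(\xi):=|\tor^3|^{-1}\la e^{i\xi\cdot x},\g e^{i\xi\cdot x}\ra$. Note that
$\|n_\g-n\|_{\ell^1}\leq\|\g-\g_n\|_0$.
\item Inner products are antilinear in the first argument, $\C_+$ is the open
upper half plane, and $e_1,e_2,e_3$ are the coordinate unit vectors.
\end{enumerate}
A \emph{solution} is a local solution in the energy space, as constructed in
\cite{CU}. It conserves the eigenvalues of $\g$, the momentum, and the energy.

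\begin{defin}
The state $\g_n$ is \emph{stable} if for each $\e>0$ there is $\e'>0$ such
that every solution with $\|\g(0)-\g_n\|_1<\e'$ satisfies
$\|\g(t)-\g_n\|_1<\e$ as long as it exists.
\end{defin}

\begin{defin}
The \emph{size of the instability} $R(n)$ is the supremum of the numbers
\[
\liminf_{j\to\infty}\|n_{\g^j(t_j)}-n\|_{\ell^1},
\]
taken over all sequences of smooth, finite rank solutions $\g^j$ on intervals
$[0,t_j]$ such that $\|\g^j(0)-\g_n\|_s\to0$ for every $s$.
\end{defin}

If $R(n)>0$, then $\g_n$ is not stable. A diagonal argument shows that
\begin{equation}\label{semicont}
R(n)\geq\limsup_{i\to\infty}R(n_i)\qquad\text{if }\|\g_{n_i}-\g_n\|_s\to0
\text{ for every }s.
\end{equation}

\section{Stationary States of the NLSS on $\tor^3$}\label{sec-results}

We call a function $F$ on $\R^3$ \emph{monotone} if $F(\xi)=f(|\xi-v|^2)$ for
some $v\in\R^3$ and some nonincreasing $f$.

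\begin{theorem}[Classification of Stable Profiles]\label{MainThm}
Let $\alpha\in\{1,2\}$, and let $F:\R^3\to[0,\infty)$ be continuous and
rapidly decreasing.
\begin{enumerate}[label=(\roman*)]
\item If $F$ is monotone and $\sigma=1$, then $\g_F$ is stable on every
rectangular torus.
\item Suppose that $F$ is not monotone. Suppose also that $\tor^3$ is
rational, or that $F$ is radial about some point. Then there are $c_0,L_0>0$
such that on $L\tor^3$, for all $L\geq L_0$ and both signs of $\sigma$,
\[
R(F)\geq c_0\Tr\g_F>0.
\]
The same $c_0$ and $L_0$ work for $tF$, for every $t>0$.
\end{enumerate}
In particular, for the defocusing systems, $\g_F$ is stable on arbitrarily
large dilates of a rational torus if and only if $F$ is monotone.
\end{theorem}

Part (i) is a variant of the known energy-Casimir theorems, and the new
content is part (ii). Our method also applies to a single torus of any size.

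\begin{theorem}[Instability on a Fixed Torus]\label{FixedThm}
Let $\alpha\in\{1,2\}$, $\sigma=\pm1$, and let $n:\Lambda\to[0,\infty)$ be
rapidly decreasing. Let $k_1,k_2,k_3\in\Lambda$ be nonzero and pairwise
orthogonal, with $k_3$ primitive and $2q\cdot k_1\notin|k_1|^2\Z$ for some
$q\in\Lambda$. For a point $\xi^0\in\Lambda$, set
\[
z_m=n(\xi^0+k_1+mk_3)-n(\xi^0+mk_3),\qquad Z=\sum_{m\in\Z}z_m.
\]
If $Z\neq0$ and $z_m/Z<0<z_{m'}/Z<1$ for some $m,m'$, then $R(n)>0$.
\end{theorem}

\begin{cor}
Let $Q$ be a positive definite quadratic form that is not a multiple of
$|\xi|^2$, and let $t>0$. Then $R(te^{-Q})>0$ on every rational torus.
\end{cor}

\begin{proof}
Choose pairwise orthogonal lattice vectors with $k_3$ primitive and
$Q(k_1,k_3)\neq0$, and take $\xi^0=0$. After replacing $k_1$ by a large
multiple, $Z<0$, and the original $k_1$ can serve as $q$. The sign of $z_m$ is
that of $-Q(k_1)-2mQ(k_1,k_3)$. Thus both signs occur infinitely often, while
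$z_m\to0$.
\end{proof}

\begin{rem}
These instabilities need not be visible in the spectrum. Let
$\Lambda=\lambda\Z^3$ and $\rho_0=|\tor^3|^{-1}\Tr\g_n$. A mode of the
linearized equation with wave vector $k$ and nonreal frequency $\omega$
requires
\[
1=\frac{\sigma\alpha\rho_0^{\alpha-1}}{|\tor^3|}
\sum_\xi\frac{n(\xi)-n(\xi+k)}{\omega-2k\cdot\xi-|k|^2}.
\]
If $6\alpha\rho_0^\alpha<\lambda^2$, the right side has modulus less than one
outside the open discs of radius $\lambda^2/3$ centered on $\lambda^2\Z$. By
the argument principle, each disc contains at most one root, which is real by
symmetry.
\end{rem}

\begin{rem}
If $F\leq1$, the solutions in Theorem \ref{MainThm} can be chosen to obey the
Pauli constraint $0\leq\g\leq1$. It suffices to apply the theorem to $tF$ and
let $t\uparrow1$.
\end{rem}

\section{Nonlinear Stability of Monotone States}\label{sec-stab}

We include the standard rearrangement argument, since the estimate in
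\cite{CU} is stated for the density only.

\begin{proof}[Proof of Theorem \ref{MainThm}(i)]
Let $H=|-i\nabla-v|^2$, so that $\g_F=f(H)$. Consider solutions with
$\|\g^j(0)-\g_F\|_1\to0$, and set $\g_j=\g^j(t_j)$ for arbitrary times $t_j$.
The functional $\Tr H\g+\frac1{\alpha+1}\int\rho^{\alpha+1}$ is conserved, and
it is continuous on the energy space. At fixed mass, its second term is
smallest for constant $\rho$. Hence
\begin{equation}\label{kin}
\limsup_j\Tr H\g_j\leq\Tr H\g_F.
\end{equation}
Since $H$ has compact resolvent, each subsequence has a further subsequence
converging in trace norm. Its limit $\g$ has the same eigenvalues as $\g_F$,
and $\Tr H\g\leq\Tr H\g_F$.

Let $P_t=\mathbf 1(H\leq t)$. As $f$ is nonincreasing, Ky Fan's principle
gives $\Tr P_t\g\leq\Tr P_t\g_F$. The formula
$\Tr H\g=\int_0^\infty(\Tr\g-\Tr P_t\g)\,dt$ then forces equality for all $t$.
Since $\g_F$ is a sum of nonnegative multiples of the $P_t$, we find
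$\Tr\g_F\g=\Tr\g_F^2=\Tr\g^2$, and so $\g=\g_F$.

Finally, the nonnegative operators $(1+H)^{1/2}\g_j(1+H)^{1/2}$ converge
weakly, and by \eqref{kin} their traces converge to the trace of the limit.
They therefore converge in trace norm \cite[Chapter 2]{Sim}.
\end{proof}

\section{The Slow System and Its Unstable Orbits}\label{sec-slow}

Given nonzero, pairwise orthogonal $k_1,k_2,k_3\in\Lambda$, we use orthonormal
coordinates along these vectors and write $\ell=|k_1|$. Given also $c\in\R$,
we set
\[
p(\xi)=\xi_1-c,\qquad \xi[r]=(c+r,\xi_2,\xi_3),\qquad
\xi^\sharp=\xi[-p(\xi)].
\]

\begin{defin}
The quadruple $(k_1,k_2,k_3,c)$ is a \emph{frame} if $2p(q)\notin\ell\Z$ for
some $q\in\Lambda$. A real number $r$ is \emph{active} if
$2r\in\ell\Z\setminus\{0\}$.
\end{defin}

If $p(\xi)$ is active, the mirror image $\xi^\sharp$ lies in $\xi+\Z k_1$. In
Sections \ref{sec-slow} to \ref{sec-shadow}, we fix a frame and a finite set
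$S\subset\Lambda$ that contains $\xi^\sharp$ whenever $\xi\in S$ and $p(\xi)$
is active. We also fix a nonzero $n\geq0$ supported in $S$. Let $P=p(S)$ and
$S_r=\{\xi\in S:p(\xi)=r\}$, and define
\[
\Gamma_r=\frac1{|\tor^3|}\sum_{\xi\in S_r}n(\xi),\qquad
\rho_0=\sum_r\Gamma_r,\qquad g=\sigma\alpha\rho_0^{\alpha-1}.
\]
For $\kappa\in\{\ell,2\ell,\dots\}$, let $A_\kappa$ be the matrix indexed by
$s\in P\cup(P-\kappa)$ given by
\begin{equation}\label{Akappa}
(A_\kappa y)_s=\kappa(2s+\kappa)y_s
+g\sum_{s'}(\Gamma_{s'}-\Gamma_{s'+\kappa})y_{s'}.
\end{equation}

\begin{defin}
We call $n$ \emph{nondegenerate} if $\Gamma_r\neq\Gamma_{-r}$ for all active
$r\in P$ and every $A_\kappa$ is invertible.
\end{defin}

\begin{rem}\label{generic}
Nondegenerate $n$ are dense. The first condition is clearly dense. Suppose it
holds, and write $d_s=\kappa(2s+\kappa)$. Then
\[
\det A_\kappa=\prod_sd_s
+g\sum_s(\Gamma_s-\Gamma_{s+\kappa})\prod_{s'\neq s}d_{s'}.
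\]
If some $d_s$ vanishes, then $s=-\kappa/2$ is active and belongs to $P$, and
the determinant is nonzero. Otherwise, the determinant for $tn$ is affine in
$t^\alpha$ with nonzero constant term. So $tn$ is nondegenerate for all but
countably many $t>0$.
\end{rem}

Assume from now on, through Section \ref{sec-shadow}, that $n$ is
nondegenerate. Let $I_r=S_r\cup S_{-r}$ for active $r$, and $I_r=S_r$
otherwise. Let $\cA$ be the space of families $a=(a_r)_{r\in P}$ with
$a_r\in\C^S$ supported in $I_r$. Each $a\in\cA$ defines orbitals and a density
matrix,
\[
u^a_\xi=\sum_ra_r(\xi)e^{i\xi[r]\cdot x},\qquad
\g^a=\sum_{\xi\in S}|u^a_\xi\ra\la u^a_\xi|.
\]
The density of $\g^a$ is $\sum_{r,s}\la a_s,a_r\ra e^{i(r-s)x_1}$. We call $a$
\emph{dark} if the $a_r$ are mutually orthogonal and $|a_r|^2=\Gamma_r$.
Orthogonality is automatic except for the pairs $a_r,a_{-r}$ with $r$ active.

For $a,X\in\cA$, set $\cG(a,X)_r=X_r$ if $r$ is not active, and otherwise
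\[
\cG(a,X)_r=X_r+G_r(a,X)a_{-r},\qquad
G_r(a,X)=\frac{\la a_{-r},X_r\ra-\la X_{-r},a_r\ra}
{\la a_r,a_r\ra-\la a_{-r},a_{-r}\ra}.
\]
Note that $G_{-r}=\ov{G_r}$. This coefficient is the one that preserves
orthogonality: if $ia_r'=X_r+Ga_{-r}$ and $ia_{-r}'=X_{-r}+\ov Ga_r$, then
\begin{equation}\label{orth}
i\la a_{-r},a_r\ra'=\big(G_r(a,X)-G\big)\big(|a_r|^2-|a_{-r}|^2\big).
\end{equation}
A function $\delta:S\to\R$ acts on $\cA$ by
$(\delta a)_r(\xi)=\delta(\xi[r])a_r(\xi)$. The \emph{slow system} is
\begin{equation}\label{slow}
ia'=\cG(a,\delta a).
\end{equation}

\begin{prop}\label{Soliton}
For active $r>0$ in $P$ and $\xi\in S_r$, set
\[
z(\xi)=n(\xi)-n(\xi^\sharp),\qquad d(\xi)=\delta(\xi)-\delta(\xi^\sharp),
\qquad \cL_r(\omega)=\sum_{\xi\in S_r}\frac{z(\xi)}{\omega-d(\xi)}.
\]
Let $\fB_r(\omega)=\prod_j\frac{\omega-\omega_j}{\omega-\ov\omega_j}$, where
the $\omega_j$ form any set of distinct zeros of $\cL_r$ in $\C_+$. Then
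\eqref{slow} has a dark solution on $\R$ with $\g^{a(\tau)}\to\g_n$ as
$\tau\to-\infty$, and
\begin{equation}\label{transfer}
\|n_{\g^{a(0)}}-n\|_{\ell^1}
=\frac12\sum_{r>0\text{ active}}\ \sum_{\xi\in S_r}
|z(\xi)|\,\big|1-\fB_r(d(\xi))\big|^2.
\end{equation}
\end{prop}

\begin{proof}
Write $m=n/|\tor^3|$. If $r$ is not active, take
$a_r(\xi)=\sqrt{m(\xi)}e^{-i\delta(\xi)\tau}$ on $S_r$. Now fix an active
$r>0$, with chosen zeros $\omega_1,\dots,\omega_N$, and let $J=\diag(1,-1)$.

We define $H_j(\tau,\omega)=\frac\omega2J+C_j(\tau)$ inductively, with $C_j$
Hermitian and off-diagonal, starting from $C_0=0$. Let $\phi_j$ solve
$i\phi_j'=H_{j-1}(\tau,\omega_j)\phi_j$ with $\phi_j(0)=(1,1)$, and let
$E_j(\tau)$ be the orthogonal projection onto $\C\phi_j(\tau)$. With
$\varpi_j=\ov\omega_j-\omega_j$, put
\[
T_j=1+\frac{\varpi_j}{\omega-\ov\omega_j}E_j,\qquad
C_j=C_{j-1}+\frac{\varpi_j}2[E_j,J].
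\]
We claim that $iT_j'+T_jH_{j-1}-H_jT_j=0$. This expression is rational in
$\omega$, has at most a simple pole at $\ov\omega_j$, and vanishes at infinity
by the choice of $C_j$. Its residue vanishes because
\[
iE_j'+E_jH_{j-1}(\ov\omega_j)
=H_{j-1}(\omega_j)E_j+\frac{\varpi_j}2E_jJE_j=H_j(\ov\omega_j)E_j.
\]
Thus, with $\mathbf T=T_N\cdots T_1$, the matrix
$\Psi=\mathbf Te^{-i\omega\tau J/2}$ solves $i\Psi'=H_N\Psi$. It is unitary
for real $\omega$. For $\xi\in S_r$, define
\[
\begin{pmatrix}a_r(\xi)&a_r(\xi^\sharp)\\
a_{-r}(\xi)&a_{-r}(\xi^\sharp)\end{pmatrix}
=e^{-\frac{i\tau}2(\delta(\xi)+\delta(\xi^\sharp))}\,\Psi(\tau,d(\xi))
\begin{pmatrix}\sqrt{m(\xi)}&0\\0&\sqrt{m(\xi^\sharp)}\end{pmatrix}.
\]
Then $ia_r'=(\delta a)_r+Ga_{-r}$ and $ia_{-r}'=(\delta a)_{-r}+\ov Ga_r$,
where $G=(C_N)_{12}$.

The matrix $\mathbf TJ\mathbf T^{-1}$ has at most simple poles at the points
$\omega_j,\ov\omega_j$, where $\cL_r$ vanishes. The residue theorem for
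$\cL_r\mathbf TJ\mathbf T^{-1}$ therefore gives
\[
\sum_{\xi\in S_r}z(\xi)\,(\mathbf TJ\mathbf T^{-1})(\tau,d(\xi))
=\sum_{\xi\in S_r}z(\xi)\,J.
\]
This says that the Gram matrix of $a_r,a_{-r}$ is
$\diag(\Gamma_r,\Gamma_{-r})$. So $a$ is dark, and \eqref{orth} shows that it
solves \eqref{slow}.

As $\tau\to-\infty$, each $E_j$ tends to a diagonal projection. Indeed,
\[
\phi_j=(T_{j-1}\cdots T_1)(\tau,\omega_j)\,e^{-i\omega_j\tau J/2}\phi
\]
for a constant $\phi\neq0$. By induction, the first factor tends to a diagonal
matrix, which is invertible since the zeros are distinct. As $\im\omega_j>0$,
the direction of $e^{-i\omega_j\tau J/2}\phi$ tends to a coordinate axis. It
follows that $\g^{a(\tau)}\to\g_n$.

At $\tau=0$, all the $E_j$ coincide, so $\mathbf T=1+(\fB_r-1)E_1$ has
off-diagonal entries $(\fB_r-1)/2$. The occupation of $\xi$ has thus decreased
by $\frac14z(\xi)|1-\fB_r(d(\xi))|^2$, and that of $\xi^\sharp$ has increased
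by the same amount. This proves \eqref{transfer}.
\end{proof}

\section{Linear Estimates}\label{sec-lin}

We first describe the functions $\delta$ that two additional orbitals can
produce. Throughout, the index $l$ ranges over $\{2,3\}$.

\begin{defin}\label{admissible}
A function $\delta:S\to\R$ is \emph{admissible} if
\[
\delta(\xi)=\sum_{l=2,3}\frac{\mu_l}{\pi_l(q^{(l)}-\xi)},\qquad
\pi_l(\xi)=\beta_l\xi_1+\xi_l,
\]
where $\mu_l>0$ and the following conditions hold.
\begin{enumerate}[label=(\roman*)]
\item The numbers $\beta_2,\beta_3>0$ are algebraically independent over the
countable field generated by $c$ and the coordinates of the points of
$\Lambda$.
\item The points $q^{(2)},q^{(3)}\in\Lambda\setminus S$ are distinct, and
$2p(q^{(l)})\notin\ell\Z$.
\item No other point of $\widehat S:=S\cup\{q^{(2)},q^{(3)}\}$ has the same
$l$-th coordinate as $q^{(l)}$.
\end{enumerate}
\end{defin}

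Fix an admissible $\delta$. In this section and the next, implicit constants
may depend on all fixed data, but not on the large parameter $M$. Given
$K_2,K_3\in\Lambda$, define, for $j\in\Z^3$ and $\xi\in\widehat S$,
\begin{gather*}
\lambda_j=j_1k_1+j_2K_2+j_3K_3,\qquad \Omega_1=2c\ell,\qquad
\Omega_l=|q^{(l)}+K_l|^2-|q^{(l)}|^2,\\
\omega_{\xi,j}=|\xi+\lambda_j|^2-|\xi|^2-j\cdot\Omega.
\end{gather*}
We call $j$ \emph{low} if $j':=(j_2,j_3)=0$, and \emph{far} otherwise. For low
$j$,
\begin{equation}\label{lowfreq}
\omega_{\xi,j}=(p(\xi)+\ell j_1)^2-p(\xi)^2.
\end{equation}
The nonzero values in \eqref{lowfreq} are bounded away from zero. For
$\xi=q^{(l)}$, the value zero occurs only at $j=0$.

\begin{lemma}\label{Nonres}
For all large $M$, there are $K_l\in\Lambda$ with
$K_l=M(\beta_le_1+e_l)+O(1)$ such that
\[
|\omega_{\xi,j}|\gtrsim M|j'|
\]
for all $\xi\in\widehat S$ and all far $j$, except that
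$\omega_{q^{(l)},e_l}=0$.
\end{lemma}

\begin{proof}
Take $K_l=N_le_1+M_le_l$ with $N_l\in\ell\Z$, $M_l\in|k_l|\Z$,
$N_l=M\beta_l+O(1)$, and $M_l=M+O(1)$. Write $p=p(\xi)$, $p_l=p(q^{(l)})$, and
$r=p(\xi+\lambda_j)\in p+\ell\Z$. Expanding the squares gives
$\omega_{\xi,j}=r^2-Q$, where
\begin{align*}
Q&=p^2+\sum_lj_l\big[N_l^2+2p_lN_l-(j_l-1)M_l^2-2M_l(\xi_l-q^{(l)}_l)\big]\\
&=M^2H(j')+O(M|j'|^2),\qquad H(j'):=\sum_lj_l(\beta_l^2+1-j_l).
\end{align*}
By condition (i), $H(j')\neq0$ for $j'\neq0$. Hence $H(j')>0$ on a finite set,
and $-H(j')\gtrsim|j'|^2$ elsewhere. In the latter case,
$\omega_{\xi,j}\gtrsim M^2|j'|^2$. On the finite set,
\[
|\omega_{\xi,j}|\gtrsim M\big||r|-\sqrt Q\big|
\geq M\dist\big(\sqrt Q,\pm p+\ell\Z\big).
\]

\emph{Case 1: $j_l=1$ and the other entry of $j'$ is zero.} Then
\[
\sqrt Q=N_l+p_l-\beta_l^{-1}(\xi_l-q^{(l)}_l)+O(M^{-1}).
\]
For $\xi\neq q^{(l)}$, the distance is bounded below by (i) and (iii). For
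$\xi=q^{(l)}$, we have $\sqrt Q=N_l+p_l$. By (ii), $||r|-\sqrt Q|\gtrsim1$
unless $r=N_l+p_l$, that is, unless $j=e_l$.

\emph{Case 2: all other $j'$ with $H(j')>0$.} The number
$\vartheta=(j_2\beta_2+j_3\beta_3)/\sqrt{H(j')}$ is irrational. Otherwise,
$(j_2\beta_2+j_3\beta_3)^2=\vartheta^2H(j')$ would be a polynomial identity in
$\beta_2,\beta_3$, and comparing coefficients would put us in Case 1.

Now replace both $N_l$ by $N_l+\ell t$, for an integer $1\leq t\leq t_0$. For
fixed $t_0$, this changes $\sqrt Q$ by $\ell t\vartheta+o(1)$. The sequence
$t\vartheta$ is equidistributed modulo one, uniformly over intervals. So if
$c_1>0$ is small and $t_0$ is large, both independent of $M$, the proportion
of $t$ for which $\dist(\sqrt Q,\pm p+\ell\Z)<c_1$ is as small as we wish.
Only finitely many pairs $(\xi,j')$ occur, so some $t$ works for all of them.
This replacement does not affect Case 1.
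\end{proof}

The next lemma takes the place of a stability estimate. Let $D\subset\C$ be an
open rhombus with one diagonal on the real axis, and let $H^\infty(D)$ be the
space of bounded holomorphic functions on $D$.

\begin{lemma}\label{RightInv}
Let $A$ be an invertible matrix. Suppose that for no eigenvalue $\mu$ of $A$
is $\im(\mu\tau)$ constant on a side of $D$. Then $i\nu\partial_\tau-A$ has a
linear right inverse $\cR_A$ on vector valued $H^\infty(D)$, bounded uniformly
in $\nu>0$ and continuous under bounded pointwise convergence. Moreover:
\begin{enumerate}[label=(\roman*)]
\item For real $\omega\neq0$, $\|\cR_\omega\|\leq C_D/|\omega|$.
\item If all the matrices \eqref{Akappa} satisfy the hypothesis, the
$\cR_{A_\kappa}$ can be chosen bounded uniformly in $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\mu$ be a scalar. The function $\im(\mu\tau)$ attains its maximum on
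$\ov D$ at a single vertex $\tau_\mu$, and
$\im(\mu(\tau-\tau_\mu))\leq-c_1|\mu||\tau-\tau_\mu|$ on $D$, where $c_1>0$
depends only on $D$ and $\arg\mu$. Integrating along the segment, define
\[
\cR_\mu f(\tau)=\frac1{i\nu}\int_{\tau_\mu}^\tau
e^{-i\mu(\tau-\tau')/\nu}f(\tau')\,d\tau'.
\]
The exponential has modulus at most $e^{-c_1|\mu||\tau-\tau'|/\nu}$, so
$\|\cR_\mu\|\leq(c_1|\mu|)^{-1}$. No side of $D$ is horizontal, which gives
(i). Continuity follows by dominated convergence. For a matrix, we
triangularize and solve one row at a time.

For large $\kappa$, the matrix $A_\kappa$ has size at most $2|P|$, and it is a
bounded perturbation of a real diagonal matrix with entries of modulus at
least $\kappa^2/2$. Thus (ii) follows from (i) by a Neumann series.
\end{proof}

\section{Existence of Slowly Drifting Solutions}\label{sec-shadow}

We now show that the NLSS follows the dark solutions of the slow system. Set
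\[
\e=e^{-M},\qquad \nu=\e^2/M.
\]

\begin{prop}\label{Shadow}
Let $n$ be nondegenerate, $\delta$ admissible, and $a^0$ a dark solution of
\eqref{slow} on $[0,T]$. For all large $M$, there is a smooth solution $\g^M$
of \eqref{LvN} on $[0,T/\nu]$, of rank at most $|S|+2$, such that as
$M\to\infty$,
\[
\|\g^M(0)-\g^{a^0(0)}\|_s\to0\ \text{ for every }s,\qquad
\|n_{\g^M(T/\nu)}-n_{\g^{a^0(T)}}\|_{\ell^1}\to0.
\]
\end{prop}

\begin{proof}
\emph{The equations in slow time.} Take $K_2,K_3$ from Lemma \ref{Nonres}. We
look for one orbital for each $\xi\in\widehat S$, of the form
\[
u_\xi(t,x)=e^{i\xi\cdot x-i|\xi|^2t-i\int_0^t(V_0+\varphi_\xi)(\nu t')dt'}\,
v_\xi(\nu t,\theta).
\]
Here $v_\xi(\tau,\theta)=\sum_jv_{\xi,j}(\tau)e^{ij\cdot\theta}$, and
\[
\theta_1=k_1\cdot x-\Omega_1t,\qquad
\theta_l=K_l\cdot x-\Omega_lt-\int_0^tw_l(\nu t')\,dt'.
\]
We take $\varphi_\xi=0$ for $\xi\in S$. The real functions $w_l$ and
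$\varphi_l:=\varphi_{q^{(l)}}$ will be chosen below, and we set
$w=(0,w_2,w_3)$. Let $[f]$ denote the mean of $f$ in $\theta$. With
$\rho=\sum_\xi|v_\xi|^2$ and $V_0=[\sigma\rho^\alpha]$, the system
\eqref{NLSS} holds provided that
\begin{equation}\label{veq}
i\nu v_{\xi,j}'=(\omega_{\xi,j}-j\cdot w-\varphi_\xi)v_{\xi,j}+(Vv_\xi)_j
\end{equation}
and $V=\sigma\rho^\alpha-[\sigma\rho^\alpha]$.

\emph{Function spaces.} For functions of complex $\tau$, we replace complex
conjugation by $f^*(\tau)=\ov{f(\ov\tau)}$, also in inner products, and write
$\re f=(f+f^*)/2$. The solution $a^0$ is real analytic. Choose a rhombus
$D\supset[0,T]$ so thin that $a^0$ is holomorphic near $\ov D$. By avoiding
countably many slopes, we ensure that Lemma \ref{RightInv} applies to every
$A_\kappa$. The identities expressing that $a^0$ is dark persist on $D$.

Let $\cW$ be the algebra of series $f=\sum_jf_j(\tau)e^{ij\cdot\theta}$, with
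$f_j\in H^\infty(D)$ and $\theta$ real, such that
\[
\|f\|:=\sum_{j\in\Z^3}e^{|j|}\sup_D|f_j|<\infty.
\]
All $O(\cdot)$ bounds below refer to this norm. We write $f=f^\low+f^\far$
according to the type of $j$, and $\omega$ for the multiplier
$\omega_{\xi,j}$.

We identify a low element $\psi\in\cW^S$ with a family of vectors
$\psi_r(\tau)\in\C^S$. The entry $\psi_r(\xi)$ is the coefficient of
$\psi_\xi$ at $j_1=(r-p(\xi))/\ell$, and is zero if this is not an integer. By
\eqref{lowfreq}, the low elements annihilated by $\omega$ are precisely those
with values in $\cA$. Let $\Pi$ be the projection onto these modes. We denote
by $V_\kappa$, for $\kappa\in\ell\Z\setminus\{0\}$, the coefficient of $V$ at
$j=(\kappa/\ell,0,0)$. If $[V]=0$, then
$(V^\low\psi)_r=\sum_{s\neq r}V_{r-s}\psi_s$.

\emph{The unknowns.} Let $\eta_l=(2\mu_l/g^2)^{1/4}$ and
$W=2g\e\sum_l\eta_l^2\cos\theta_l$. We write $v=(v_\xi)_{\xi\in S}$ and the
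two remaining orbitals as
\begin{equation}\label{ansatz}
\begin{gathered}
v=a+Ba+b-\omega^{-1}(Wa)+\zeta,\qquad a(\tau)=a^0(0)-i\int_0^\tau Y,\\
v_{q^{(l)}}=\sqrt\e\,\tilde v_l,\qquad
\tilde v_l=x_l+y_le^{i\theta_l}+\chi_l.
\end{gathered}
\end{equation}
The unknowns are as follows.
\begin{enumerate}[label=\textbullet]
\item $Y$ takes values in $\cA$, $b$ is low with $\Pi b=0$, and $\zeta$ is
far.
\item $B=(B_{rs})$ is a family of scalar functions with $B_{sr}=-B_{rs}^*$,
indexed by the pairs with $r-s\in\ell\Z\setminus\{0\}$ and
$\{r,s\}\cap P\neq\emptyset$. It acts by $(Ba)_r=\sum_{s\in P}B_{rs}a_s$, and
$\|B\|:=\sum_{\kappa>0}e^{\kappa/\ell}\max_s\sup_D|B_{s+\kappa,s}|$.
\item $x_l=x_l^*$ and $y_l=y_l^*$ are scalar functions, and $\chi_l\in\cW$
has no modes at $j=0,e_l$.
\end{enumerate}
With $Y^0=i(a^0)'$, let $\cK$ be the convex set of unknowns satisfying
\begin{equation}\label{ball}
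\begin{gathered}
\|Y-Y^0\|\leq M^{-1/4},\quad \|B\|\leq\e^{3/2},\quad \|b\|\leq\e^{7/4},\quad
\|\zeta\|\leq\e M^{-3/2},\\
\|\chi_l\|,\ \|x_l-\eta_l\|,\ \|y_l-\eta_l\|\leq\e^{3/4}.
\end{gathered}
\end{equation}
By Montel's theorem, $\cK$ is compact in the topology of locally uniform
convergence of each coefficient.

\emph{The potential.} For an element of $\cK$, let
$\rho=\sum_{\widehat S}v_\xi^*v_\xi$. Let $\rho_a=\sum_Sa_\xi^*a_\xi$, where
$a$ is viewed as an element of $\cW^S$. For now, we define $V$ from a modified
density:
\[
\tilde\rho=[\rho](0)+(\rho-\rho_a)-[\rho-\rho_a],\qquad
V=\sigma\tilde\rho^\alpha-[\sigma\tilde\rho^\alpha].
\]
We will see that $\tilde\rho=\rho$ at a fixed point. By Lemma \ref{Nonres} and
\eqref{ball}, $v-a=O(\e/M)$. Thus $\tilde\rho=\rho_0+O(\e)$ and
$V=g(\tilde\rho-[\tilde\rho])+O(\e^2)$.

The far part of $\tilde\rho$ is $2\e\sum_lx_ly_l\cos\theta_l+O(\e/M)$. Up to
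$O(\e^{7/4})$, its nonconstant low part consists of the cross terms between
$a$ and $Ba$. Moreover,
$\la a_s,a_r\ra=\Gamma_r\mathbf 1_{r=s}+O(M^{-1/4})$. Therefore
\begin{equation}\label{Vest}
V^\far=W+O(\e/M),\qquad V^\low=V^B+O(M^{-1/4}\e^{3/2}),
\end{equation}
where $V^B$ is the low function of mean zero with coefficients
\[
V^B_\kappa=g\sum_s(\Gamma_s-\Gamma_{s+\kappa})B_{s+\kappa,s}.
\]

Next, let $j$ be the mode that carries $a_r(\xi)$. Then $\omega_{\xi,j}=0$,
and
\[
\omega_{\xi,j+e_l}=2K_l\cdot(\xi[r]-q^{(l)}),\qquad
\omega_{\xi,j-e_l}=2|K_l|^2-\omega_{\xi,j+e_l}.
\]
The low part of $-W\omega^{-1}(Wa)$ is obtained by multiplying $a_r(\xi)$ by
\[
-\sum_lg^2\e^2\eta_l^4\Big(\frac1{\omega_{\xi,j+e_l}}
+\frac1{\omega_{\xi,j-e_l}}\Big)=\nu\,\delta(\xi[r])+O(\nu/M).
\]
The other contributions to $(V(v-a))^\low$ come from
$W\zeta=O(\nu M^{-1/2})$, from $(V^\far-W)v^\far=O(\nu/M)$, and from
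$V^\low(Ba+b)=O(\e^3)$. We conclude that
\begin{equation}\label{Xest}
X:=\nu^{-1}\big(V(v-a)\big)^\low-BY=\delta a+O(M^{-1/2}).
\end{equation}
Finally, we define $\varphi_l$ and $w_l$, both of size $O(\e)$, by
\begin{equation}\label{phases}
\varphi_lx_l=\re(V\tilde v_l)_0,\qquad
(\varphi_l+w_l)y_l=\re(V\tilde v_l)_{e_l}.
\end{equation}

\emph{The fixed point problem.} We solve the system
\begin{align}
Y&=\cG(a,\Pi X),\label{E1}\\
i\nu B_{rs}'-(r^2-s^2)B_{rs}-V^B_{r-s}
&=V_{r-s}-V^B_{r-s}-\nu G_r(a,\Pi X)\mathbf 1_{s=-r},\label{E2}\\
i\nu b'-\omega b&=\nu(1-\Pi)X,\label{E3}\\
i\nu\zeta'-\omega\zeta
&=(Vv)^\far-Wa-(j\cdot w)v^\far+\nu\omega^{-1}(WY),\label{E4}\\
i\nu\chi_{l,j}'-\omega_{q^{(l)},j}\chi_{l,j}
&=(V\tilde v_l)_j-(j\cdot w+\varphi_l)\chi_{l,j},\quad j\neq0,e_l,\label{E5}
\end{align}
together with the mass and momentum constraints
\begin{equation}\label{E6}
[\tilde v_l^*\tilde v_l]=2\eta_l^2,\qquad
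\sum_{\xi\in\widehat S}\sum_jj_l\,(v_{\xi,j})^*v_{\xi,j}=\e\eta_l^2.
\end{equation}
Equation \eqref{E2} for $(s,r)$ is obtained from the one for $(r,s)$ by
applying $*$, so we need it only for $r>s$. Given an element of $\cK$, we
define new values of the unknowns as follows.

For $Y$, put $f=\Pi X-\delta a$, which is $O(M^{-1/2})$ by \eqref{Xest}. Solve
\[
i\hat a'=\cG(\hat a,\delta\hat a+f),\qquad \hat a(0)=a^0(0).
\]
This is a holomorphic differential equation for the pair $(\hat a,\hat a^*)$,
whose denominators along $a^0$ equal $\Gamma_r-\Gamma_{-r}\neq0$. Gronwall's
inequality on segments issuing from $0$ gives a solution on $D$ with
$\hat a=a^0+O(M^{-1/2})$. The new $Y$ is $i\hat a'=Y^0+O(M^{-1/2})$.

For $B$, fix $r-s=\kappa>0$. The left side of \eqref{E2} is
$i\nu\partial_\tau-A_\kappa$ applied to $(B_{s+\kappa,s})_s$. We apply
$\cR_{A_\kappa}$ to the right side. By \eqref{Vest}, the new $B$ is
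$O(M^{-1/4}\e^{3/2})$.

For $b,\zeta,\chi_l$, we apply $\cR_{\omega_{\xi,j}}$ to each mode of the
right sides of \eqref{E3}--\eqref{E5}. By Lemmas \ref{Nonres} and
\ref{RightInv}, this operator is bounded on the low modes involved. On far
modes it gains $(M|j'|)^{-1}$, which also absorbs the factor $j'$ in
$j\cdot w$. The new $b$ is $O(\nu)$, and the new $\chi_l$ is $O(\e)$. Since
\[
(Vv)^\far-Wa=(V^\far-W)a+(V(v-a))^\far=O(\e/M),
\]
the new $\zeta$ is $O(\e M^{-2})$.

The constraints \eqref{E6} read $x_l^2+y_l^2=2\eta_l^2+O(\e)$ and
$y_l^2=\eta_l^2+O(\e)$. The remainders are invariant under $*$ and involve
only $v^\far,\chi_2,\chi_3$. We evaluate them at the given element and take
the square roots close to $\eta_l$. The new $x_l,y_l$ are $\eta_l+O(\e)$.

For large $M$, each of these bounds improves on \eqref{ball}, so we have
defined a map of $\cK$ into itself. It is continuous, because the weight
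$e^{|j|}$ makes all sums over $j$ converge uniformly on $\cK$, and because the
right inverses and the solution $\hat a$ depend continuously on their
arguments. The Schauder-Tychonoff theorem gives a fixed point. There
$\hat a=a$, and \eqref{E1}--\eqref{E6} hold.

\emph{The fixed point solves the NLSS.} Let $\psi=a+Ba+b$. When we combine
\eqref{E1}--\eqref{E3}, the terms $\nu G_ra_{-r}$ cancel, and we obtain
\begin{align*}
i\nu\psi'&=\nu Y+(i\nu B')a+\nu BY+i\nu b'\\
&=\omega\psi+V^\low a+\nu(X+BY)=\omega\psi+(Vv)^\low.
\end{align*}
With \eqref{E4}, this gives \eqref{veq} for every $\xi\in S$. By \eqref{E5},
equation \eqref{veq} also holds for $\xi=q^{(l)}$ and $j\neq0,e_l$.

From now on, let $\tau$ be real, so that $V,w,\varphi_l$ are real. By
\eqref{E1} and \eqref{orth}, the $a_r$ remain orthogonal, and so $\rho_a$ is
independent of $\theta$. The mass $[|v_\xi|^2]$ is constant, by \eqref{veq}
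for $\xi\in S$ and by \eqref{E6} for $\xi=q^{(l)}$. Thus $[\rho]$ is constant,
and $\tilde\rho=\rho$.

It remains to check the modes $j=0,e_l$ of $v_{q^{(l)}}$. By \eqref{phases},
the left side minus the right side of \eqref{veq} for these modes equals
$i\sqrt\e\,f_{l,0}$ and $i\sqrt\e\,f_{l,1}$, with $f_{l,0},f_{l,1}$ real.
Differentiating the two constraints \eqref{E6}, we find
\[
0=2(f_{l,0}x_l+f_{l,1}y_l),\qquad
0=[V\partial_{\theta_l}\rho]+2\e f_{l,1}y_l.
\]
Since $V=\sigma\rho^\alpha-[\sigma\rho^\alpha]$, the mean
$[V\partial_{\theta_l}\rho]$ vanishes. Hence $f_{l,1}=f_{l,0}=0$, and the
$u_\xi$ solve \eqref{NLSS} for $0\leq t\leq T/\nu$. They are smooth, because
their Fourier coefficients decay exponentially.

The mode $j$ of $u_\xi$ has spatial frequency $\xi+\lambda_j$. The map
$j\mapsto\lambda_j$ is injective, and $|\lambda_j|\lesssim M|j|$. Therefore
\[
\sum_{\xi\in S}\|u_\xi(0)-u_\xi^{a^0(0)}\|_{H^s}
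+\sum_l\|u_{q^{(l)}}(0)\|_{H^s}\lesssim_sM^s\sqrt\e\to0.
\]
At time $T/\nu$, the moduli of the Fourier coefficients of the orbitals differ
from those given by $a^0(T)$ by $O(M^{-1/4})$ in $\ell^2$. This gives the
convergence of the momentum distributions.
\end{proof}

\section{A Lower Bound for the Size of the Instability}\label{sec-lower}

We now allow any rapidly decreasing $n\geq0$. Given a frame, a \emph{line} is
a set $\fl=\Lambda\cap(\xi+\R e_3)$, where $\xi\in\Lambda$ and $p(\xi)>0$ is
active. The next proposition shows that the instabilities of different lines
can be realized by the same solution at the same time.

\begin{prop}\label{Lower}
Let $\beta>0$, let $\pi_3(\xi)=\beta\xi_1+\xi_3$, and let
$h_3\in\R\setminus\pi_3(\Lambda)$. On each line, set
\[
z(\xi)=n(\xi)-n(\xi^\sharp),\qquad
d_3(\xi)=\frac1{h_3-\pi_3(\xi)}-\frac1{h_3-\pi_3(\xi^\sharp)}.
\]
Suppose that for each $\fl$ in a finite set of lines, the function
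$\Phi_\fl(\omega)=\sum_{\xi\in\fl}\frac{z(\xi)}{\omega-d_3(\xi)}$ has an
isolated zero $\omega_\fl\in\C_+$. Then
\begin{equation}\label{lowerbd}
R(n)\geq2\sum_\fl\sum_{\xi\in\fl}|z(\xi)|\,
\frac{(\im\omega_\fl)^2}{|d_3(\xi)-\omega_\fl|^2}.
\end{equation}
\end{prop}

\begin{proof}
By truncation and Remark \ref{generic}, $n$ is a limit, in the sense of
\eqref{semicont}, of finitely supported nondegenerate functions. Their
functions $\Phi_\fl$ converge locally uniformly on $\C_+$, and so have zeros
tending to $\omega_\fl$ by Hurwitz's theorem. In view of \eqref{semicont}, we
may assume that $n$ is nondegenerate and supported in a set $S$ as in Section
\ref{sec-slow}.

For large $h_2$ and $\mu$, consider on $S$ the function
\[
\delta(\xi)=\frac\mu{h_2-\xi_1-\xi_2}+\frac1{h_3-\pi_3(\xi)}.
\]
On $S_r$, we have $d=\mu d_2+d_3$, where $d_2=2r/((h_2-c-\xi_2)^2-r^2)$. Fix
$h_2$ so large that $d_2$ takes different values on different lines in each
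$S_r$. For a line $\fl$ at level $r$,
\[
\cL_r(\mu d_2(\fl)+\omega)\to\Phi_\fl(\omega)\qquad\text{as }\mu\to\infty,
\]
locally uniformly on $\C_+$. Thus $\cL_r$ has distinct zeros
$\mu d_2(\fl)+\omega_\fl+o(1)$, one for each of the given lines at level $r$.
Form $\fB_r$ from these zeros. For $\xi\in\fl\cap S$, the factors belonging to
other lines tend to one at $d(\xi)$, so
\[
\frac12\big|1-\fB_r(d(\xi))\big|^2\to
\frac12\Big|1-\frac{d_3(\xi)-\omega_\fl}{d_3(\xi)-\ov\omega_\fl}\Big|^2
=\frac{2(\im\omega_\fl)^2}{|d_3(\xi)-\omega_\fl|^2}.
\]

For fixed $\mu$, the function $\delta$ is a limit of admissible functions.
Indeed, choose $\beta_2$ near $1$ and $\beta_3$ near $\beta$ satisfying
Definition \ref{admissible}(i), and let $q$ be as in the definition of a
frame. Since $\beta_l\ell/|k_l|$ is irrational, there are points
$q^{(l)}\in q+\Z k_1+\Z k_l$ with $\beta_lq^{(l)}_1+q^{(l)}_l$ arbitrarily
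close to $h_l$ and $|q^{(l)}_l|$ arbitrarily large. These satisfy (ii) and
(iii). The chosen zeros of $\cL_r$ persist under this approximation.

We have thus found admissible $\delta$ for which \eqref{transfer} is at least
the right side of \eqref{lowerbd}, up to an arbitrarily small error. Apply
Proposition \ref{Shadow} to the solution of Proposition \ref{Soliton} on the
interval $[-T,0]$, translated in time. Letting $M\to\infty$ and then
$T\to\infty$ completes the proof.
\end{proof}

To apply the proposition, we need nonreal zeros. Define
\[
\mathsf k(\omega,s,t)=\Big(\omega-\frac1s+\frac1t\Big)^{-1},\qquad
\omega\in\C_+.
\]
This kernel is bounded by $1/\im\omega$. It extends continuously to all
$s\in\R$ and $t\in\R\cup\{\infty\}$ with $(s,t)\neq(0,0)$.

\begin{lemma}\label{Zero}
Let $\mathfrak m$ be a finite real measure on $\R$ with total mass $Z\neq0$,
of one of the following types:
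\begin{enumerate}[label=(\roman*)]
\item $d\mathfrak m=z(y)\,dy$, where $z$ is bounded and continuous and takes
both signs;
\item $\mathfrak m$ consists of masses $z_m$ at the points $y_m$ of an
arithmetic progression, and $z_m/Z<0<z_{m'}/Z<1$ for some $m,m'$.
\end{enumerate}
Then for each $p>0$, there are $h\in\R$ and $\beta>0$ such that
\[
\Phi(\omega)=\int\mathsf k(\omega,h-y,h+2\beta p-y)\,d\mathfrak m(y)
\]
has an isolated zero in $\C_+$.
\end{lemma}

\begin{proof}
Let $\mathcal C(w)=\int(w-y)^{-1}d\mathfrak m(y)$, and consider the
meromorphic function $\phi(w)=w-Z/\mathcal C(w)$ on $\C_+$. We claim that
$\im\phi$ takes both signs. In case (i), let $w=y+i\eta$ with
$\eta\downarrow0$. Then $\mathcal C(w)=O(|\log\eta|)$, and
\[
|\mathcal C|^2\im\phi=\eta|\mathcal C|^2+Z\im\mathcal C\to-\pi Zz(y).
\]
In case (ii), $\phi$ is holomorphic near $y_m$ and $y_{m'}$ and real at these
points. Its derivatives there are $1-Z/z_m>0$ and $1-Z/z_{m'}<0$. This proves
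the claim.

It follows that $\phi$ is nonconstant and takes a real value $h$ on $\C_+$. If
$\phi$ has no pole, this follows from connectedness, and near a pole $\phi$
takes all large values. The substitution $\omega=1/(h-w)$ preserves $\C_+$,
and
\[
\int\mathsf k(\omega,h-y,\infty)\,d\mathfrak m(y)
=(h-w)\,\mathcal C(w)\,\big(h-\phi(w)\big).
\]
So this function has an isolated zero in $\C_+$. It is the locally uniform
limit of $\Phi$ as $\beta\to\infty$, and Hurwitz's theorem applies.
\end{proof}

\section{Proof of the Instability Theorems}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{FixedThm}]
Take $c=\xi^0_1+\ell/2$. Then
$2p(\xi^0+q)=-\ell+2q\cdot k_1/\ell\notin\ell\Z$, so we have a frame. The line
$\fl=\xi^0+k_1+\Z k_3$ lies at the active level $p=\ell/2$, and $z$ takes the
values $z_m$ on it. Choose $h,\beta$ by Lemma \ref{Zero}(ii), and choose
$h_3\notin\pi_3(\Lambda)$ close to $h+\beta(c+p)$. Then $\Phi_\fl$ is close to
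$\Phi$, and so it has an isolated zero in $\C_+$. Proposition \ref{Lower}
gives $R(n)>0$.
\end{proof}

For Theorem \ref{MainThm}, we need to know that two parallel lines always
detect a failure of monotonicity.

\begin{lemma}\label{Geom}
Let $F\geq0$ be continuous, rapidly decreasing, and not monotone. Then there
are orthonormal coordinates on $\R^3$ and numbers $c,y_2\in\R$, $p>0$, such
that
\begin{equation}\label{zline}
z(y)=F(c+p,y_2,y)-F(c-p,y_2,y)
\end{equation}
takes both signs and has nonzero integral.
\end{lemma}

\begin{proof}
Suppose that there is no such choice. We show that $F$ is monotone, and we may
assume $F\not\equiv0$. Call two functions \emph{comparable} if their
difference does not change sign.

\emph{Restrictions to parallel lines are comparable.} Fix a unit vector $e$.
For $x\in e^\perp$, let $F_x(t)=F(x+te)$ and $I(x)=\int F_x$. By assumption,
$F_x$ and $F_{x'}$ are comparable if $I(x)\neq I(x')$. If $I(x)=I(x')=0$, both
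vanish. If $I(x)=I(x')>0$, this level set of $I$ is compact, so it has a
boundary point $x_0$. Approximating $x_0$ by points outside the level set, we
see that $F_{x_0}$ is comparable to $F_x$ and to $F_{x'}$. The three integrals
agree, so $F_x=F_{x_0}=F_{x'}$.

\emph{Each direction has a maximal plane.} Any two points of a plane lie on a
line in that plane. So the slices $F(te+\cdot)$, viewed as functions on
$e^\perp$, are pairwise comparable. A slice with the largest integral, say at
$t=h(e)$, dominates all the others. Thus orthogonal projection onto the plane
$\{\xi\cdot e=h(e)\}$ does not decrease $F$.

\emph{The planes can be taken through one point.} Let $E$ be the compact set
where $F$ is maximal. For almost every unit vector $\mathbf n$, the function
$\mathbf n\cdot\xi$ has a unique maximizer $\xi(\mathbf n)$ on $E$, since the
support function of $E$ is differentiable almost everywhere. For
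$e\perp\mathbf n$, the projection above maps $E$ into itself and preserves
$\mathbf n\cdot\xi$, so it fixes $\xi(\mathbf n)$. Hence the line
$\xi(\mathbf n)+\R\mathbf n$ lies in $\{\xi\cdot e=h(e)\}$ for every
$e\perp\mathbf n$.

Any two nonparallel lines of this family are therefore coplanar, and so they
meet. Fix two of them, meeting at $v$. A third line whose direction is
independent of theirs meets both, and so passes through $v$. Thus
$h(e)=v\cdot e$ for a dense set of $e$. By continuity, orthogonal projection
onto any plane through $v$ does not decrease $F$.

\emph{$F$ is monotone.} Translate $v$ to the origin. Then $F(y)\geq F(x)$
whenever $y\cdot(x-y)=0$. Applying this $N$ times, we can rotate $x$ through a
given angle $\vartheta$ while multiplying its length by
$\cos^N(\vartheta/N)$. Letting $N\to\infty$ shows that $F$ is radial. In a
single step, $|y|$ can take any value in $[0,|x|]$, so $F$ is radially
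nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}(ii)]
We may assume that the axes in Lemma \ref{Geom} point along primitive vectors
$b_1,b_2,b_3\in\Lambda$. If $\tor^3$ is rational, this is because such axes
are dense and the conclusion of the lemma is an open condition. If $F$ is
radial about a point, we rotate the two lines about that point to align them
with the axes of the torus.

Apply Lemma \ref{Zero}(i) to the function \eqref{zline} to obtain $h,\beta$,
and $\Phi$. Fix a closed disc $\mathcal D\subset\C_+$ such that $\Phi$ has a
zero inside $\mathcal D$ and none on its boundary.

On $L\tor^3$, take $k_1=3b_1/L$, $k_2=b_2/L$, and $k_3=b_3/L$. Choose
$c_L\in\ell\Z$ with $c_L\to c$ as $L\to\infty$. The point $q=b_1/L$ shows that
$(k_1,k_2,k_3,c_L)$ is a frame. Choose $h_3\notin\pi_3(L^{-1}\Lambda)$ with
$h_3\to h+\beta(c+p)$. For small $\eta>0$, consider the lines
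\[
\fl=(c_L+p',y_2',0)+\Z k_3,\qquad p'\in\ell\Z,\quad y_2'\in|k_2|\Z,\quad
|p'-p|+|y_2'-y_2|<\eta.
\]
For large $L$, their number is at least a constant times $\eta^2L^2$.

For each such line, $|k_3|\Phi_\fl(\omega)$ is a Riemann sum. Its integrand is
jointly continuous in $y$, $\omega\in\mathcal D$, and the parameters
$c_L,h_3,p',y_2'$, and it is uniformly rapidly decreasing in $y$. At the
limiting values of the parameters, it is the integrand of $\Phi$. Hence we can
fix $\eta$ small, and then $L_0$ large, so that
\[
\big||k_3|\Phi_\fl-\Phi\big|<\min_{\partial\mathcal D}|\Phi|
\quad\text{on }\partial\mathcal D
\]
for all $L\geq L_0$ and all these lines. By Rouch\'e's theorem, each
$\Phi_\fl$ has an isolated zero $\omega_\fl\in\mathcal D$. In the same way,
\[
|k_3|\sum_{\xi\in\fl}|z(\xi)|
\frac{(\im\omega_\fl)^2}{|d_3(\xi)-\omega_\fl|^2}
\geq\frac12\min_{\omega\in\mathcal D}\,(\im\omega)^2
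\int|z(y)|\,|\mathsf k(\omega,h-y,h+2\beta p-y)|^2\,dy
\]
for small $\eta$ and large $L_0$, and the right side is positive.

Each line therefore contributes at least a constant times $L$ to
\eqref{lowerbd}, and $R(F)\gtrsim L^3$. Since $0<\Tr\g_F\lesssim L^3$ for
large $L$, we obtain $R(F)\geq c_0\Tr\g_F$. None of these choices depends on
$\alpha$ or $\sigma$. Replacing $F$ by $tF$ leaves the zeros unchanged, and
multiplies both $\Tr\g_F$ and the right side of \eqref{lowerbd} by $t$.
\end{proof}

\begin{rem}
Three questions are not settled here. First, the solutions we construct have
almost constant density, and the instability appears in the momentum
distribution. We do not prove that the density, which is the quantity
estimated in \cite{CU}, is unstable as well. Second, on an irrational torus,
the proof applies to a nonradial $F$ only if the axes in Lemma \ref{Geom} can
be chosen along lattice vectors. Third, on a torus of fixed size, Theorem
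\ref{FixedThm} is a sufficient condition for instability and not a
classification.
\end{rem}

\end{document}
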